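# A short proof of local regularity for nonlocal double phase equations in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Zhang and Zhang proved that weak solutions of nonlocal double phase equations in the Heisenberg group are locally bounded and Hölder continuous. We give short, self-contained proofs of both theorems under the original hypotheses. Hölder continuity is obtained by testing the equation with one fixed large power of the solution, which makes a weighted mean oscillation decay from one scale to the next. This argument needs no Sobolev or Poincaré inequality, no logarithmic estimate, and no De Giorgi or Moser iteration.

## 1. Introduction

### Setting and statements

The Heisenberg group $\mathbb H^n=\mathbb C^n\times\mathbb R$ has the product and norm
$$(\zeta,\sigma)\circ(\zeta',\sigma')=\big(\zeta+\zeta',\ \sigma+\sigma'+\tfrac12\operatorname{Im}(\bar\zeta\cdot\zeta')\big),\qquad \|(\zeta,\sigma)\|=(|\zeta|^4+\sigma^2)^{1/4}.$$
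Writing $\|(\zeta,\sigma)\|^2=\big||\zeta|^2+i\sigma\big|$ gives $\|x\circ x'\|^2\le\|x\|^2+\|x'\|^2+2|\zeta||\zeta'|$. Hence $d(x,y)=\|y^{-1}\circ x\|$ is a metric. Its balls have Lebesgue measure $|B_r|=c_nr^Q$, where $Q=2n+2$. We use nothing else about $\mathbb H^n$.

Throughout, $\Omega\subset\mathbb H^n$ is bounded and open,
$$1<p\le q<\infty,\qquad 0<s\le t<1,$$
and $a(x,y)=a(y,x)\ge0$ is bounded and measurable. Write $\delta f=f(x)-f(y)$ and, for $\tau\ge0$,
$$g_{xy}(\tau)=\frac{\tau^{p-1}}{d(x,y)^{Q+sp}}+a(x,y)\frac{\tau^{q-1}}{d(x,y)^{Q+tq}},\qquad H_{xy}(\tau)=\tau g_{xy}(\tau).$$

The space $\mathcal A(\Omega)$ consists of the measurable $f:\mathbb H^n\to\mathbb R$ such that $f\in L^p(\Omega)$ and $H_{xy}(|\delta f|)$ is integrable over the pairs with at least one point in $\Omega$. A function $u\in\mathcal A(\Omega)$ is a *weak solution* if
$$\iint g_{xy}(|\delta u|)\operatorname{sgn}(\delta u)\,\delta\varphi\,dx\,dy=0\tag{1}$$
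for every $\varphi\in\mathcal A(\Omega)$ vanishing outside $\Omega$. The tail space $L^{q-1}_{sp}(\mathbb H^n)$ is defined by $\int|u(y)|^{q-1}(1+\|y\|)^{-Q-sp}\,dy<\infty$.

From now on, $u\in\mathcal A(\Omega)\cap L^{q-1}_{sp}(\mathbb H^n)$ is a weak solution.

**Theorem A.** *Suppose that $sp\ge Q$, or that $sp<Q$ and $q\le Qp/(Q-sp)$. Then $u$ is locally bounded in $\Omega$.*

**Theorem B.** *Suppose that $u$ is locally bounded in $\Omega$ and that, for some $\alpha\in(0,1]$,*
$$|a(x,y)-a(x',y')|\le[a]_\alpha\big(d(x,x')+d(y,y')\big)^\alpha,\qquad tq\le sp+\alpha .$$
*Then $u\in C^{0,\beta}_{\rm loc}(\Omega')$ for every open $\Omega'\Subset\Omega$, with $\beta\in\big(0,\frac{sp}{q-1}\big)$ depending only on*
$$\mathbf{data}=\big(n,p,q,s,t,\alpha,[a]_\alpha,\|a\|_\infty,\|u\|_{L^\infty(\Omega')}\big).$$

### Earlier proofs

These are Theorems 1.1 and 1.2 of Fang, Zhang and Zhang [9]. The Euclidean versions are due to Byun, Ok and Song [2], and the case $a=0$ in $\mathbb H^n$ to Manfredini, Palatucci, Piccinini and Polidoro [13]. All three papers follow Di Castro, Kuusi and Palatucci [7]. The proof of Theorem B in [9] has five parts:

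1. a Sobolev–Poincaré inequality on balls;
2. a Caccioppoli inequality;
3. a logarithmic estimate;
4. a De Giorgi iteration at each scale;
5. an induction over scales that controls the tails.

Several alternatives are known for related equations. The logarithmic estimate can be replaced by the "good term" of Caffarelli, Chan and Vasseur [3] and Cozzi [5]; see also [1, 12]. Other proofs use Moser iteration [11], clustering [4], or a fractional isoperimetric inequality [6]. Expansion of positivity for double phase functionals is developed in [8]. Schleef [14] treats Orlicz growth on metric spaces, excluding the double phase case. These approaches all retain a Sobolev inequality and an infinite iteration within each scale.

Barrier arguments [10, 15] avoid that iteration. They require the operator to be bounded on a smooth barrier, which the present hypotheses do not guarantee.

### What is new

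The contribution is the proof of Theorem B, which to my knowledge is new even for $a=0$. It replaces the five parts above by a pointwise inequality (Lemma 1) and a one-step decay estimate (Proposition 2).

The idea is to measure the distance from $u$ to the constants in a weighted $L^P$ norm, where $P=K/\lambda$, $K$ is large and $\lambda$ is small. Move the best constant a fraction $\lambda$ of the way towards a value $u(y)$. This gains a factor exponentially small in $K$, except on pairs of points where $u$ takes well separated values. The equation shows that those pairs contribute only $O(\lambda^{p-1})$.

Theorem A is still proved by De Giorgi iteration. Lemma 1 supplies the energy estimate, and the Sobolev–Poincaré inequalities on balls in [9] are not needed. One argument covers all cases, including $q=p$, the critical exponent, and $sp\ge Q$.

Some ingredients are borrowed. Testing with powers goes back to Moser. Freezing $a$, and dividing the test function by the frozen growth function, are used in [2]. The use of separated pairs is related to the good term of [3, 5], and our weight plays the role of the slowly growing bound in [15]. No result from these papers is used.

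## 2. A two-point inequality

We first record some elementary facts. The formula for $|B_r|$ gives, for $f\ge0$,
$$\int f\big(d(x,y)/r\big)\,dy=Qc_nr^Q\int_0^\infty f(h)h^{Q-1}\,dh.\tag{2}$$
The function $g_{xy}$ is increasing, and
$$b^{q-1}g_{xy}(\tau)\le g_{xy}(b\tau)\le b^{p-1}g_{xy}(\tau)\qquad(0\le b\le1).\tag{3}$$
If $x\in\Omega$, $0<\rho\le1$ and $d(x,y)\ge\rho$, then $1+\|y\|\le C(\Omega)\,d(x,y)/\rho$. Since $sp\le tq\le q$, the tail assumption gives a constant $T<\infty$, independent of $x$ and $\rho$, such that
$$\int_{d(x,y)\ge\rho}g_{xy}(1+|u(y)|)\,dy\le T\rho^{-Q-q}.\tag{4}$$

A *cutoff of width* $\rho\in(0,1]$ is a $\rho^{-1}$-Lipschitz function $\eta:\mathbb H^n\to[0,1]$ with compact support in $\Omega$. By (2) and $|\delta\eta|\le\min\{1,d(x,y)/\rho\}$,
$$\int\Big(\frac{|\delta\eta|^p}{d(x,y)^{Q+sp}}+\frac{|\delta\eta|^q}{d(x,y)^{Q+tq}}\Big)\,dy\le C\rho^{-q}.\tag{5}$$
For any function $f$,
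$$\delta(\eta^qf)=\eta(y)^q\,\delta f+f(x)\,\delta(\eta^q),\qquad|\delta(\eta^q)|\le q|\delta\eta|.\tag{6}$$
Hence $\eta^qf$ is admissible in (1) whenever $f$ is a Lipschitz function of $u$ and $f\in L^q(\operatorname{supp}\eta)$. Indeed, by symmetry it suffices to bound its energy over the pairs with $x\in\operatorname{supp}\eta$, and (5) and (6) do this.

For an admissible $\varphi$, put
$$G(x,y)=g_{xy}\big((\delta u)_+\big)(\delta\varphi)_+,\qquad D(x,y)=g_{xy}\big((-\delta u)_+\big)(\delta\varphi)_+ .$$
Thus $G$ is supported where $u$ and $\varphi$ vary in the same direction, and $D$ where they vary in opposite directions. The integrand in (1) is symmetric in $x,y$, so (1) says
$$\iint G=\iint D.\tag{7}$$

**Lemma 1.** *Let $\lambda>0$. Let $\Phi:[0,\infty)\to[0,\infty)$ satisfy $\Phi(0)=0$, with $\Phi(\tau)/\tau^{q/\lambda}$ nondecreasing. Let $k\in\mathbb R$, $v=(u-k)_+$ and $\varphi=\eta^q\Phi(v)$. If $D(x,y)>0$, then $\eta(x)>0$ and $0<v(x)<v(y)$, and for every $Z\in[v(x),v(y)]$,*
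$$D(x,y)\le q\,|\delta\eta|\,\Phi(Z)\;g_{xy}\big(\lambda|\delta\eta|Z+v(y)-Z\big).$$

*Proof.* We have $\varphi(x)>\varphi(y)\ge0$ and $u(y)>u(x)$. This gives the first assertions, and also $-\delta u=v(y)-v(x)$.

Put $\theta=(v(x)/Z)^{1/\lambda}\in(0,1]$ and $b=\theta\eta(x)$. Since $\Phi$ is nondecreasing and $\Phi(v(x))\le\theta^q\Phi(Z)$,
$$\eta(y)^q\Phi(Z)\le\varphi(y)<\varphi(x)\le b^q\Phi(Z).$$
Thus $\eta(y)<b\le\eta(x)$, and
$$\delta\varphi\le\big(b^q-\eta(y)^q\big)\Phi(Z)\le q|\delta\eta|\,b^{q-1}\Phi(Z).$$
Next, $1-\theta^\lambda\le\lambda\log(1/\theta)\le\lambda(1/\theta-1)$, so
$$b\,(Z-v(x))=b(1-\theta^\lambda)Z\le\lambda(\eta(x)-b)Z\le\lambda|\delta\eta|Z .$$
By (3), $b^{q-1}g_{xy}(v(y)-v(x))\le g_{xy}\big(\lambda|\delta\eta|Z+v(y)-Z\big)$. Together with the bound for $\delta\varphi$, this proves the lemma. ∎

## 3. Proof of Theorem B

Let $M=\|u\|_{L^\infty(\Omega')}$. After a change on a null set, $|u|\le M$ everywhere in $\Omega'$. Take $R\in(0,1]$ and any $z$ with $B_{2R}(z)\subset\Omega'$, and write $B_r=B_r(z)$. Let
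$$K\ge Q+2q,\qquad 0<\lambda\le\gamma:=\frac{sp}{2q}<\frac12,\qquad P=\frac K\lambda .$$
In this section, **$C$ depends only on data, and not on $K$ or $\lambda$**. Constants $C'$ may also depend on $K,\lambda,R,T$, but not on $r$ or $z$.

Define
$$W_r(x)=\min\Big\{1,\frac r{d(x,z)}\Big\}^K,\qquad E(r)=\min_{|k|\le M}\ r^{-Q}\int_{\Omega'}|u-k|^P\,W_r\,dx .$$
Since $K\ge Q+1$, (2) gives $\int W_r\le Cr^Q$.

**Proposition 2.** *For $0<r\le R$,*
$$E(r/8)\le C\big[(3/4)^K+3^K\lambda^{p-1}\big]E(r)+C'r^{sp}.$$

*Proof.* Let $k$ attain the minimum in $E(r)$. Put
$$w=u-k,\qquad B=B_{r/2},\qquad V(x,y)=\max\{|w(x)|,|w(y)|\},$$
and define the set of *separated pairs*
$$S=\{(x,y)\in B\times B:\ |\delta u|>V/2\}.$$

**Step 1: moving the constant.** This step does not use the equation. We claim that, for $x\in\Omega'$ and $y\in B$,
$$|w(x)-\lambda w(y)|^P\,W_{r/8}(x)\le(3/4)^K\,V^PW_r(x)+3^K\,V^P\mathbf 1_S(x,y).\tag{8}$$
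We always have $|w(x)-\lambda w(y)|^P\le(1+\lambda)^PV^P\le3^KV^P$. This proves (8) on $S$. It also proves (8) when $x\notin B$, because then $W_{r/8}(x)\le4^{-K}W_r(x)$.

In the remaining case, $W_r(x)=1$ and $|\delta w|\le V/2$. So $w(x)$ and $w(y)$ have the same sign, and their moduli lie in $[V/2,V]$. Hence
$$|w(x)-\lambda w(y)|^P\le(1-\lambda/2)^PV^P\le e^{-K/2}V^P\le(3/4)^KV^P,$$
and (8) is proved.

For each $y\in B$, the number $k+\lambda w(y)=(1-\lambda)k+\lambda u(y)$ lies in $[-M,M]$, so it is a competitor in $E(r/8)$. Integrate (8) over $x\in\Omega'$ and average over $y\in B$. Using $V^P\le|w(x)|^P+|w(y)|^P$ and $\int W_r\le C|B|$, we get
$$E(r/8)\le C(3/4)^KE(r)+C\,3^Kr^{-2Q}\iint_SV^P .$$
It remains to prove
$$\iint_SV^P\le C\lambda^{p-1}r^{2Q}E(r)+C'r^{2Q+sp}.\tag{9}$$
By the symmetries $x\leftrightarrow y$ and $(u,k)\leftrightarrow(-u,-k)$, it suffices to prove (9) with $S$ replaced by
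$$S^+=\{(x,y)\in S:\ w(x)=V\}.$$

**Step 2: freezing the coefficient.** Let $x\in B_r$ and $y\ne x$. Put
$$h=\frac{d(x,y)}r,\qquad\omega=\min\{h,h^\gamma\},\qquad g_0(\tau)=\frac{\tau^{p-1}}{r^{Q+sp}}+a(z,z)\frac{\tau^{q-1}}{r^{Q+tq}} .$$
Since $a$ is bounded and $\alpha$-Hölder, and $0\le tq-sp\le\alpha$,
$$|a(x,y)-a(z,z)|\le C\big(d(x,z)+d(y,z)\big)^{tq-sp}\le C\big(r(1+h)\big)^{tq-sp}.$$
For $0\le\tau\le2M$ we have $\tau^{q-1}\le C\tau^{p-1}$, and therefore
$$|a(x,y)-a(z,z)|\,\frac{\tau^{q-1}}{r^{Q+tq}}\le C(1+h)^{tq-sp}\,\frac{\tau^{p-1}}{r^{Q+sp}} .$$
This has two consequences for such $\tau$. First,
$$g_0(\tau)\le Cg_{xy}(\tau)\qquad\text{if }h\le1.\tag{10}$$
Second, for all $h$,
$$\omega\,g_{xy}(\omega\tau)\le C\Big[\frac{\omega^p}{h^{Q+sp}}+\frac{\omega^q(1+h)^{tq-sp}}{h^{Q+tq}}\Big]g_0(\tau)\le C\kappa(h)\,g_0(\tau),\tag{11}$$
where $\kappa(h)=h^{-Q}\min\{h^{1-t},h^{-sp/2}\}$. The last inequality uses $\omega=h$ for $h\le1$, and $\omega^p\le\omega^q=h^{sp/2}$ for $h\ge1$. By (2), $\int\kappa(d(x,y)/r)\,dy\le Cr^Q$ for every $x\in\mathbb H^n$.

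**Step 3: testing the equation.** Let $\eta$ be a cutoff of width $r/2$ that equals $1$ on $B$ and vanishes outside $B_r$. Take
$$v=w_+,\qquad\Phi(\tau)=\frac{\tau^P}{g_0(\tau)},\quad\Phi(0)=0,\qquad\varphi=\eta^q\Phi(v).$$
The function $\tau^{q-1}/g_0(\tau)$ is nondecreasing, and $P-q+1\ge q/\lambda$. So $\Phi$ satisfies the hypothesis of Lemma 1. Moreover, $\Phi$ is Lipschitz on $[0,2M]$ and $\varphi=\eta^q\Phi(\min\{v,2M\})$, so $\varphi$ is admissible. We estimate the two sides of (7).

*Lower bound for $G$.* On $S^+$ we have $h\le1$, $\delta u>V/2$, and $\delta\varphi\ge\Phi(V)-\Phi(V/2)\ge\Phi(V)/2$. By (3) and (10),
$$V^P=g_0(V)\Phi(V)\le C\,G\qquad\text{on }S^+.\tag{12}$$

*Upper bound for $D$ when $y\in\Omega'$.* Suppose $D(x,y)>0$, so that $x\in B_r$. Choose
$$Z=\max\{v(x),\ v(y)W_r(y)^{1/P}\}\in[v(x),v(y)]\subset[0,2M].$$
Since $W_r(y)^{-1/P}\le(1+h)^\lambda$, and $(1+h)^\lambda$ is convex in $\lambda$,
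$$v(y)-Z\le\big((1+h)^\lambda-1\big)Z\le\frac\lambda\gamma\big((1+h)^\gamma-1\big)Z\le\frac\lambda\gamma\,\omega Z .$$
Also $|\delta\eta|\le2\omega$. Lemma 1, (3) and (11) now give
$$D\le C\omega\,\Phi(Z)\,g_{xy}(C\lambda\omega Z)\le C\lambda^{p-1}\kappa(h)\,Z^P .$$
As $W_r(x)=1$, we have $Z^P\le|w(x)|^PW_r(x)+|w(y)|^PW_r(y)$. Integrating yields
$$\iint_{y\in\Omega'}D\le C\lambda^{p-1}r^Q\int_{\Omega'}|w|^PW_r=C\lambda^{p-1}r^{2Q}E(r).\tag{13}$$

*Upper bound for $D$ when $y\notin\Omega'$.* If $D(x,y)>0$, then $x\in B_r$, $d(x,y)\ge R$, and $D\le\varphi(x)\,g_{xy}(M+|u(y)|)$. Since $\varphi\le r^{Q+sp}(2M)^{P-p+1}$, (3) and (4) give
$$\iint_{y\notin\Omega'}D\le C'r^{2Q+sp}.\tag{14}$$

Inserting (12)–(14) in (7) proves (9), and hence the proposition. ∎

**Conclusion.** Choose first $K$ large and then $\lambda$ small, so that the coefficient of $E(r)$ in Proposition 2 is at most $\frac12\,8^{-sp}$. Both choices depend only on data. Then $F(r)=r^{-sp}E(r)$ satisfies
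$$F(r/8)\le\tfrac12F(r)+C' .$$
Since $F\le C'$ on $[R/8,R]$, it follows that $F\le C'$ on $(0,R]$. Let $u_{z,r}$ be the mean of $u$ on $B_r(z)$. As $W_r=1$ on this ball, Jensen's inequality gives
$$\frac1{|B_r|}\int_{B_r(z)}|u-u_{z,r}|\le C'r^\beta\quad(0<r\le R),\qquad\beta=\frac{sp}P\in\Big(0,\frac{sp}{q-1}\Big).$$

This is Campanato's condition, and we recall why it suffices. It implies $|u_{z,r}-u_{z',r'}|\le C'r^\beta$ whenever $B_{r'}(z')\subset B_r(z)$ and $r'\ge r/2$. Summing over dyadic radii shows that $u_{z,r}$ has a limit $u^*(z)$ as $r\to0$, with $|u^*(z)-u_{z,r}|\le C'r^\beta$. By Lebesgue's differentiation theorem, $u^*=u$ almost everywhere.

If also $B_{2R}(z')\subset\Omega'$ and $0<r=2d(z,z')\le R$, comparing $B_r(z)$ with $B_{r/2}(z')$ gives
$$|u^*(z)-u^*(z')|\le C'd(z,z')^\beta .$$
Since $R$ is arbitrary and $\beta$ depends only on data, Theorem B is proved. ∎

## 4. Proof of Theorem A

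The hypothesis says exactly that $\frac1p-\frac1q\le\frac sQ$. So we can fix a finite $m$ with
$$m\ge q,\qquad m>p,\qquad\frac1p-\frac1m\le\frac sQ .$$
Write $[f]^p=\iint|\delta f|^p\,d(x,y)^{-Q-sp}\,dx\,dy$. We need the basic Sobolev inequality. For completeness we include the known averaging proof, usually attributed to Brezis.

**Lemma 3.** *If a measurable function $f$ vanishes outside a ball of radius $1$, then $\|f\|_{L^m}\le C[f]$.*

*Proof.* By truncation and homogeneity, assume that $f$ is bounded and $\|f\|_{L^m}=1$. Let $J(x)=\int|\delta f|^pd(x,y)^{-Q-sp}\,dy$. Average $|f(x)|\le|\delta f|+|f(y)|$ over $y\in B_\rho(x)$. Hölder's inequality gives
$$|f(x)|\le C\rho^sJ(x)^{1/p}+|B_\rho|^{-1/m}.$$
If $f(x)\neq0$, choose $\rho$ so that the last term equals $|f(x)|/2$. This yields $|f(x)|^\mu\le CJ(x)$, where $\mu=p+spm/Q\ge m$. Hence $1=\|f\|_{L^m}^\mu\le C\int|f|^\mu\le C[f]^p$. ∎

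By (5), (6) and $u\in\mathcal A(\Omega)$, we have $[\eta^qu]<\infty$ for every cutoff $\eta$. Lemma 3 therefore gives $u\in L^m_{\rm loc}(\Omega)$.

Fix a ball $B_{2R}\Subset\Omega$ with $R\le\frac12$, and let $k\ge1$. For $j\ge0$, using concentric balls, put
$$U_j=B_{(1+2^{-j})R},\qquad k_j=k-2^{-j},\qquad Y_j=\int_{U_j}(u-k_j)_+^m .$$
Constants below may depend on $R$ and $T$, but not on $j$ or $k$.

Let $\rho=2^{-j-2}R$ and take
$$\eta=\big(1-\operatorname{dist}(\cdot,U_{j+1})/\rho\big)_+,\qquad v=(u-k_{j+1})_+,\qquad\varphi=\eta^qv .$$
The support of $\eta$ has distance at least $\rho$ from the complement of $U_j$. The function $\varphi$ is admissible because $m\ge q$. By (5),
$$I:=\int_{U_j}\int_{\mathbb H^n}H_{xy}\big(|\delta\eta|\,v(x)\big)\,dy\,dx\le C\rho^{-q}\int_{U_j}(v^p+v^q).$$

Suppose $D(x,y)>0$. If $y\in U_j$, Lemma 1 with $\Phi(\tau)=\tau$, $\lambda=q$ and $Z=v(y)$ gives $D\le H_{xy}(q|\delta\eta|v(y))$. If $y\notin U_j$, then $d(x,y)\ge\rho$ and $0<u(x)<u(y)$, so $D\le v(x)g_{xy}(|u(y)|)$. By (7), (3) and (4),
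$$\iint G\le CI+C\rho^{-Q-q}\int_{U_j}v .$$

Now suppose $\delta\varphi>0$. Then $x\in U_j$, and (6) shows that either $\delta\varphi\le2(\delta u)_+$ or $\delta\varphi\le2q|\delta\eta|v(x)$. In both cases
$$H_{xy}(\delta\varphi)\le CG(x,y)+CH_{xy}\big(|\delta\eta|v(x)\big).$$
Combining these estimates with Lemma 3, and using $1<p\le q\le m$, we obtain
$$Y_{j+1}^{p/m}\le C[\varphi]^p\le C\iint G+CI\le C\rho^{-Q-q}\int_{U_j}(v+v^m).$$

Where $v>0$, we have $u-k_j\ge\max\{v,2^{-j-1}\}$. So the last integral is at most $C2^{jm}Y_j$, and
$$Y_{j+1}\le C_0A^jY_j^{1+\varepsilon},\qquad\varepsilon=\frac mp-1>0,$$
with $C_0,A>1$ independent of $j$ and $k$.

Since $u\in L^m(B_{2R})$, we have $Y_0\to0$ as $k\to\infty$. Fix $k$ so large that $C_0Y_0^\varepsilon\le A^{-1/\varepsilon}$. Induction gives $Y_j\le A^{-j/\varepsilon}Y_0\to0$. Hence $u\le k$ almost everywhere in $B_R$. The same argument applies to $-u$, and Theorem A follows. ∎

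## 5. Remarks

1. The proofs hold unchanged in $\mathbb R^n$, with $Q=n$. They also allow each of the two kernels to be multiplied by a symmetric measurable function bounded between positive constants. Indeed, (3), (7) and Lemma 1 are unaffected, and the other estimates change only by constants. This recovers the two main theorems of [2].

2. The proof of Theorem B is nonlocal in an essential way, through (12). The exponent it produces tends to $0$ as $t\to1$, because the integral of $\kappa$ blows up. Theorem B makes no claim of uniformity in that limit.

## References

1. K. Adimurthi, H. Prasad, V. Tewary, *Hölder regularity for fractional p-Laplace equations*, arXiv:2203.13082.
2. S.-S. Byun, J. Ok, K. Song, *Hölder regularity for weak solutions to nonlocal double phase problems*, J. Math. Pures Appl. 168 (2022), 110–142.
3. L. Caffarelli, C. H. Chan, A. Vasseur, *Regularity theory for parabolic nonlinear integral operators*, J. Amer. Math. Soc. 24 (2011), 849–869.
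4. F. Cassanello, F. G. Düzgün, A. Iannizzotto, *Hölder regularity for the fractional p-Laplacian, revisited*, arXiv:2409.19057.
5. M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017), 4762–4837.
6. M. Cozzi, T. Sanz-Perela, *A fractional De Giorgi isoperimetric type inequality*, arXiv:2604.16103.
7. A. Di Castro, T. Kuusi, G. Palatucci, *Local behavior of fractional p-minimizers*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 1279–1299.
8. Y. Fang, C. Zhang, *On the weak Harnack inequalities for nonlocal double phase problems*, arXiv:2405.19738.
9. Y. Fang, C. Zhang, J. Zhang, *Local regularity for nonlocal double phase equations in the Heisenberg group*, arXiv:2305.11690.
10. A. Iannizzotto, S. Mosconi, M. Squassina, *Global Hölder regularity for the fractional p-Laplacian*, Rev. Mat. Iberoam. 32 (2016), 1353–1392.
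11. M. Kassmann, *A priori estimates for integro-differential operators with measurable kernels*, Calc. Var. Partial Differential Equations 34 (2009), 1–21.
12. N. Liao, *Hölder regularity for parabolic fractional p-Laplacian*, arXiv:2205.10111.
13. M. Manfredini, G. Palatucci, M. Piccinini, S. Polidoro, *Hölder continuity and boundedness estimates for nonlinear fractional equations in the Heisenberg group*, J. Geom. Anal. 33 (2023), Paper No. 77.
14. L. Schleef, *Hölder regularity for nonlocal equations governed by measures and non-standard growth*, arXiv:2608.28336.
15. L. Silvestre, *Hölder estimates for solutions of integro-differential equations like the fractional Laplace*, Indiana Univ. Math. J. 55 (2006), 1155–1174.
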